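# Collisions of random walks: short proofs by counting final collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, at full strength, of the Green function criterion of Barlow, Peres and Sousi for infinitely many collisions, and of their phase transitions on power-law combs and spherically symmetric trees. We count only the last collision before one of the walks visits the root. The expectation of this count decides the collision property of every recurrent graph. No second moment method, tail-triviality theorem, exit-time estimate or pointwise off-diagonal heat kernel bound is needed.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite, recurrent graph with root $o$ and degrees $d(x)$. Under $\mathbb P_{x,y}$, let $X,Y$ be independent discrete-time simple random walks started at $x,y$. A *collision* at time $t$ is the event $\{X_t=Y_t\}$. An *edge collision* is the event $\{X_t=Y_t,\ X_{t+1}=Y_{t+1}\}$. The graph has the *infinite* (respectively *finite*) *collision property* if the number of collisions is infinite (respectively finite) $\mathbb P_{a,a}$-a.s. for every $a$.

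Write $p_t(x,y)=\mathbb P_x(X_t=y)$ and $q_t(x,y)=p_t(x,y)/d(y)$. A superscript $B$ refers to the walk killed on leaving $B$, and $g_B=\sum_{t\ge0}q^B_t$.

Let $I=\mathbb Z$ or $\mathbb Z_+$. The *comb with profile* $f:I\to\{0,1,\dots,\infty\}$ consists of the backbone path $I\times\{0\}$, with a tooth $\{(k,h):0\le h\le f(k)\}$ at each $k$. Its root is $(0,0)$. It is recurrent, being a subgraph of $\mathbb Z^2$.

For $\beta>0$ put $b_j=\lceil 2^{2^{\beta j}}\rceil$. The tree $\mathcal T_\beta$ starts with a path of length $b_0$ from $o$. This splits into two paths of length $b_1$, each of which splits into two paths of length $b_2$, and so on.

**Theorem 1** (Barlow–Peres–Sousi [2, Theorems 3.1, 1.4 and 1.8]).

**(A)** *Let $B_r\ne V$ be sets increasing to $V$. Suppose that for some $C<\infty$,*
$$g_{B_r}(x,x)\le C\,g_{B_r}(o,o)\qquad\text{for all } r \text{ and all } x\in B_r .$$
*Then $G$ has the infinite collision property. Moreover, there are a.s. infinitely many edge collisions.*

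**(B)** *The comb with profile $\lfloor c|k|^\alpha\rfloor$, where $c>0$ and $\alpha\ge0$, has the infinite collision property if $\alpha\le1$ and the finite collision property if $\alpha>1$.*

**(C)** *The tree $\mathcal T_\beta$ has the infinite collision property if $\beta\ge\frac12$ and the finite collision property if $\beta<\frac12$. The chain $(X,Y)$ is recurrent if and only if $\beta\ge2$.*

The results of [2] on critical Galton–Watson trees, the incipient infinite cluster and the uniform spanning tree are obtained by checking the hypothesis of (A). Those checks are unchanged, and we do not repeat them.

### Previous work

Krishnapur and Peres [9] found the first recurrent graphs with the finite collision property. The proofs of Theorem 1 that I know of go as follows.

- Part (A) is proved in [2] by the second moment method and a zero–one law. That law rests on Orey's theorem and a lemma of Lindvall and Rogers on tail $\sigma$-fields. The recent account in [11, §2.3] follows the same route.
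- The hard half of (B) is $\alpha>1$. The proof in [2] uses a large deviation bound for exit times, an on-diagonal heat kernel bound, the ballot theorem, a short-time off-diagonal bound and a dyadic decomposition of the teeth.
- Part (C) is proved in [2] using heat kernel bounds and separate second moment arguments for $\frac12\le\beta<1$ and $\beta\ge1$.

For the finer profiles $|k|\log^\theta|k|$, Chen and Chen [4] proved infinitely many collisions when $\theta\le1$. They adapted the argument of [2] to get finitely many when $\theta>2$. De Ambroggio, Ng, Nitzschner and Scali [6] showed that $\theta=2$ is the threshold.

Hutchcroft and Peres [8] combined a last-collision decomposition with mass transport to treat recurrent reversible random graphs. For a general graph, Martin capacity [3] gives a variational description of the collision property; see [1]. It is remarked in [5] that a convenient necessary and sufficient condition is lacking.

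### What is new

The contribution is a simpler proof of Theorem 1. It rests on two general statements that I have not found in the literature.

1. Theorem 2 is an exact series test for the collision property. Its proof uses only the Markov property and the triangle inequality, and it yields the zero–one law for walks with a common starting point.
2. Corollary 4 is a criterion for the finite collision property in terms of expected occupation times. On combs and trees, these are estimated by counting edge crossings.

The comb argument also gives a summability condition for general profiles (Proposition 6).

Decomposing at a last collision is the idea of [8]; here we restart it at every visit to the root. Lemma 3 is a weighted form, via Schur's test, of the standard bound on a return probability by its time average, which is used in [2]. An estimate related to Lemma 5 is [4, Lemma 2.2].

Besides basic probability, we use two textbook facts. The first is that $g_B(x,x)$ equals the effective resistance from $x$ to $B^c$ [10, Chapter 2]. The second, needed only for (C), is Hardy's inequality [7, Theorem 326]: for $c_t\ge0$,
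$$\sum_{t\ge1}\Big(\frac{c_0+\dots+c_{t-1}}{t}\Big)^2\le4\sum_{t\ge0}c_t^2 .$$

The transition operator $P$ is a self-adjoint contraction for the inner product $\langle u,v\rangle=\sum_x d(x)u(x)v(x)$. We have $q_t(x,\cdot)=P^tq_0(x,\cdot)$ and $\langle q_s(x,\cdot),q_t(x,\cdot)\rangle=q_{s+t}(x,x)$. The same holds for the killed walk. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the graph.

## 2. The series test

In this section $D_t$ denotes either the collision or the edge collision at time $t$, with the same choice for all $t$. Let
$$\sigma_t=\min\{s\ge t: X_s=o\text{ or }Y_s=o\},$$
which is a.s. finite by recurrence. Call $t$ **final** if $D_t$ occurs but no $D_s$ with $t<s\le\sigma_t$ does. This depends only on the paths from time $t$ onwards. Put
$$e(x)=\mathbb P_{x,x}(0\text{ is final}),\qquad S=\sum_{t\ge0}\sum_x e(x)\,p_t(o,x)^2 .$$

**Theorem 2.** *For every $a$, the probability $\mathbb P_{a,a}(D_t\text{ infinitely often})$ equals $0$ if $S<\infty$, and equals $1$ if $S=\infty$.*

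*Proof.* The pair $(X,Y)$ can reach $(a,a)$ from $(o,o)$, so it suffices to treat $a=o$. By the Markov property, the expected number of final times in $[0,T]$ under $\mathbb P_{z,z}$ is
$$F_T(z)=\sum_{t\le T}\sum_x e(x)\,p_t(z,x)^2 .$$
If $D_t$ occurs, then the last $s\in[t,\sigma_t]$ at which $D_s$ occurs is final. So infinitely many $D_t$ force infinitely many final times. This settles the case $S<\infty$.

Now let $S=\infty$, so that $F_T(o)\to\infty$. Decompose a single walk at its hitting time $\tau$ of $o$:
$$p_t(z,x)=\mathbb P_z(X_t=x,\ t<\tau)+\sum_{s\ge0}\mathbb P_z(\tau=s)\,p_{t-s}(o,x),$$
where $p_j=0$ for $j<0$. Apply to this identity the seminorm
$$u\mapsto\Big(\sum_{t\le T}\sum_x e(x)u(t,x)^2\Big)^{1/2}.$$
The squared seminorm of the first term is the expected number of final times $t\le T$ with $t<\sigma_0$. By definition there is at most one such time. The second term is an average of time delays of $p_t(o,x)$, and a delay does not increase the seminorm. Hence
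$$\sqrt{F_T(z)}\le1+\sqrt{F_T(o)}\qquad\text{for all }z. \tag{1}$$

Let $\pi_n=\mathbb P_{o,o}(D_t\text{ for some }t\ge n)$. Restart the walks at the first such $t$, or one step later in the case of edge collisions. This is a stopping time at which the walks occupy the same vertex. By the strong Markov property,
$$F_T(o)\le n+\pi_n\big(1+\sup_zF_T(z)\big). \tag{2}$$
Divide by $F_T(o)$, use (1), and let $T\to\infty$. This gives $\pi_n=1$ for every $n$. ∎

## 3. The Green function criterion

**Proof of Theorem 1(A).** Take $D_t$ to be edge collisions. Let $Z_B$ count the times $t$ such that $D_t$ occurs and both walks stay in $B$ during $[0,t]$. Then
$$\mathbb E_{x,x}Z_B=\sum_t\sum_y\frac{p^B_t(x,y)^2}{d(y)}=\sum_tq^B_{2t}(x,x).$$
The killed transition operator is a contraction, so $q^B_{2t+1}(x,x)\le q^B_{2t}(x,x)$. Therefore
$$\tfrac12 g_B(x,x)\le\mathbb E_{x,x}Z_B\le g_B(x,x).$$
Write $g_r=g_{B_r}(o,o)$. Restarting the walks as in (2) gives
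$$\tfrac12g_r\le\mathbb E_{o,o}Z_{B_r}\le n+\pi_n(1+Cg_r).$$
Here $g_r<\infty$ because $B_r\ne V$, and $g_r\to\infty$ by recurrence. Hence $\pi_n\ge1/(2C)$ for all $n$. So there are infinitely many edge collisions with positive probability. By Theorem 2 this probability is $1$, from every common starting point. ∎

**Proof of Theorem 1(B) for $\alpha\le1$.** Take $B_r=\{(k,h):|k|<r\}$. The resistance from $o$ to $B_r^c$ is at least $r/2$. From any $x\in B_r$ it is at most the distance to $B_r^c$, which is at most $(1+c)r$. Apply (A). ∎

## 4. Occupation times

From now on $D_t$, $e$ and $S$ refer to ordinary collisions. For $t\ge1$ and $w:V\to[0,1]$ put
$$\Gamma_t(x,y)=\sum_{s<t}q_s(x,y),\qquad L_t(w)=\sup_x\sum_{s<t}P^sw(x)=\sup_x\sum_y\Gamma_t(x,y)\,d(y)w(y).$$

**Lemma 3.** $\displaystyle\ \sum_x d(x)w(x)\,q_t(o,x)^2\le\frac{4}{t^2}\,L_t(w)\,\Gamma_t(o,o).$

*Proof.* The quantity $\|P^s\psi\|^2=\langle\psi,P^{2s}\psi\rangle$ is nonincreasing in $s$. Averaging over $0\le s<t/2$ gives, for $\psi\ge0$ and $j\ge\lfloor t/2\rfloor$,
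$$\|P^j\psi\|^2\le\frac2t\sum_{s<t}\langle\psi,P^s\psi\rangle. \tag{3}$$
Let $v=q_t(o,\cdot)$, and let $A=\langle wv,v\rangle<\infty$ be the sum to be bounded. By reversibility and $2v(x)v(y)\le v(x)^2+v(y)^2$,
$$\sum_{s<t}\langle wv,P^s(wv)\rangle\le\sum_x d(x)w(x)v(x)^2\sum_{s<t}P^sw(x)\le A\,L_t(w).$$
Now use Cauchy–Schwarz, and apply (3) to both factors:
$$A^2=\big\langle P^{\lceil t/2\rceil}(wv),\,P^{\lfloor t/2\rfloor}q_0(o,\cdot)\big\rangle^2\le\frac2tA\,L_t(w)\cdot\frac2t\Gamma_t(o,o).\qquad∎$$

Taking $w=e$ and using the easy half of Theorem 2, we obtain the following.

**Corollary 4.** *A recurrent graph of bounded degree has the finite collision property if*
$$\sum_{t\ge1}t^{-2}L_t(e)\,\Gamma_t(o,o)<\infty .$$

We estimate $\Gamma_t$ by counting crossings. Fix $x$ and $t$, and write $\gamma=\Gamma_t(x,\cdot)$. Then $\sum_y\gamma(y)\le t$. Also, $\gamma(y)$ is the expected number of steps from $y$ to any given neighbour among the first $t$ steps. Entrances to a set $A\subset V$ alternate with exits from it, so
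$$\sum_{y\notin A,\ z\in A,\ y\sim z}\big(\gamma(y)-\gamma(z)\big)=\mathbb P_x(X_t\in A)-\mathbf 1_A(x)\in[-1,1]. \tag{4}$$
In particular, on a tree $\gamma$ changes by at most $1$ across each edge.

We estimate $e$ with the next lemma.

**Lemma 5.** *Start two independent simple random walks at $h$ on the path $\{0,1,\dots,m\}$, where $1\le m\le\infty$. Let $\sigma$ be the first time that one of them is at $0$. The probability that they do not meet during $(0,\sigma]$ is at most $1/(h+1)$.*

*Proof.* The cases $h=0$ and $h=m$ are trivial. Otherwise, with probability $\frac12$ the walks meet at time $1$, and with probability $\frac12$ they move to $U=h-1$ and $W=h+1$.

In the latter case, run them until $U=0$ or $U=W$. By parity they cannot cross without meeting. Until then $U$ is a martingale, $W$ is a positive supermartingale, and their steps are independent. By Jensen's inequality $U/W$ is a submartingale. It lies in $[0,1]$, ends at $1$ if the walks meet, and ends at $0$ otherwise. So they fail to meet with conditional probability at most $1-\frac{h-1}{h+1}=\frac2{h+1}$. ∎

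## 5. Combs with long teeth

**Proof of Theorem 1(B) for $\alpha>1$.** A walk in a tooth must reach the backbone in order to reach $o$. So Lemma 5 gives $e(k,h)\le1/(h+1)$.

Suppose that the integers $n\ge2$ and $\ell,t\ge1$ satisfy
$$f(k)\ge\ell\ \text{ for all }|k|\ge n,\qquad \ell\le n^2,\qquad t\le n^2\ell. \tag{5}$$
We claim that
$$L_t(e)\,\Gamma_t(o,o)\lesssim n^3\log n. \tag{6}$$

Fix any starting point $x$, and put
$$\gamma=\Gamma_t(x,\cdot),\qquad H=\sum_k\gamma(k,0),\qquad M=\max_k\gamma(k,0).$$
Let $K\subset I$ index any set of teeth of length at least $h$. Apply (4) to $\{(k,j):k\in K,\ j>i\}$ and sum over $0\le i<h$. This gives
$$\Big|\sum_{k\in K}\gamma(k,0)-\sum_{k\in K}\gamma(k,h)\Big|\le h. \tag{7}$$

First take $K=\{k:|k|\ge n\}$. The total mass of $\gamma$ is at most $t$, so some $h<\ell$ has $\sum_{k\in K}\gamma(k,h)\le t/\ell$. By (7) and (5),
$$H\le2nM+t/\ell+\ell\le2nM+2n^2 .$$
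Since $\gamma$ is $1$-Lipschitz along the backbone, we also have $H\ge\sum_{j\ge0}(M-j)_+\ge M^2/2$. These two inequalities give
$$M\le5n,\qquad H\le12n^2 .$$
The case $x=o$ shows that $\Gamma_t(o,o)\le5n$.

Next take $K=\{k:f(k)\ge h\}$ in (7). It shows that the mass of $\gamma$ at each height $h<\ell$ is at most $H+h\le13n^2$. At heights $h\ge\ell$ we have $e\le1/\ell$. Degrees are at most $3$ and $x$ was arbitrary, so
$$L_t(e)\le3\Big(\sum_{h<\ell}\frac{13n^2}{h+1}+\frac t\ell\Big)\lesssim n^2\log n .$$
This proves (6).

Choose $a$ with $1<a<\min(\alpha,2)$. For large $t$, condition (5) holds with $n=\lceil(2t)^{1/(2+a)}\rceil$ and $\ell=\lfloor n^a\rfloor$. By (6), the terms of the series in Corollary 4 are
$$O\big(t^{-2+3/(2+a)}\log t\big).$$
They are summable because $a>1$. ∎

This completes the proofs of (A) and (B). The estimate (6) holds for any profile, and gives the following extension.

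**Proposition 6.** *Let $\varphi:\mathbb N\to\mathbb N$ be nondecreasing, with $\sum_n(\log n)/\varphi(n)<\infty$. Every comb with $f(k)\ge\varphi(|k|)$ for all large $|k|$ has the finite collision property.*

*Proof.* Put $\ell(n)=\min(\varphi(n),n^2)$, so that $\sum_n(\log n)/\ell(n)<\infty$. Let $t_j=4^j\ell(2^j)$. For large $j$ and $t_j<t\le t_{j+1}$, apply (6) with $n=2^{j+1}$ and $\ell=\ell(n)$. These values of $t$ contribute to the series in Corollary 4 at most a constant times
$$\frac{j\,8^j}{t_j}=\frac{j\,2^j}{\ell(2^j)}\lesssim\sum_{2^{j-1}<m\le2^j}\frac{\log m}{\ell(m)} .$$
This is summable in $j$. ∎

The proposition covers infinite teeth and the profiles $|k|\log^\theta|k|$ with $\theta>2$. By [6], that range of $\theta$ is optimal.

## 6. Spherically symmetric trees

**Proof of Theorem 1(C).** Let $|y|$ be the distance from $o$ to $y$, and let $N(r)$ be the number of vertices at level $r$. Put $a_j=b_0+\dots+b_{j-1}$, with $a_0=0$. Then $N(r)=2^j$ for $a_j<r\le a_{j+1}$, and $\log a_j\asymp2^{\beta j}$ for $j\ge1$. Consequently
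$$N(r)\asymp(\log(r+2))^{1/\beta},\qquad \rho(r):=\sum_{i=1}^r\frac1{N(i)}\asymp\frac r{N(r)} .$$
The resistance $\rho(r)$ from $o$ to level $r$ tends to infinity, so the tree is recurrent. We compare $S$ with the series
$$\sum_{t\ge2}\frac{\log t}{t\,N(t)}, \tag{8}$$
which converges exactly when $\beta<\frac12$.

*Step 1: occupation times.* Fix $x$ and $t\ge2$, and let $u(r)$ be the average of $\Gamma_t(x,\cdot)$ over level $r$. For $A=\{y:|y|\ge i\}$ with $i\ge1$, identity (4) reads
$$N(i)\big(u(i-1)-u(i)\big)=\mathbb P_x(|X_t|\ge i)-\mathbf 1_{\{|x|\ge i\}}. \tag{9}$$
Let $\ell=\lceil\sqrt t\,\rceil$. Since $\sum_rN(r)u(r)\le t$, for each $r$ some $r'\in[r+\ell,r+2\ell)$ has $N(r')u(r')\le\ell$. Summing the increments of $u$ between $r$ and $r'$ gives
$$u(r)\le\frac{\ell}{N(r+\ell)}+\rho(r+2\ell)-\rho(r).$$
As $N$ is nondecreasing and $N(\ell)\asymp N(t)$, we get, uniformly in $x$ and $r$,
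$$\sum_{|y|=r}\Gamma_t(x,y)\le3\ell,\qquad\Gamma_t(x,o)\lesssim\frac{\sqrt t}{N(t)}. \tag{10}$$

When $x=o$, the process $|X|$ stochastically dominates reflected simple random walk. Hence $\mathbb P_o(|X_t|\ge\ell)\gtrsim1$. By symmetry and (9),
$$\Gamma_t(o,y)=\sum_{i>|y|}\frac{\mathbb P_o(|X_t|\ge i)}{N(i)}\gtrsim\frac{\sqrt t}{N(t)}\qquad\text{for }|y|\le\tfrac12\sqrt t. \tag{11}$$

*Step 2: the case $\beta<\frac12$.* Let $\delta(r)$ be the distance from $r$ to $\{a_0,a_1,\dots\}$. Apply Lemma 5, with $m=\infty$, to each end of the unbranched segment containing $y$. This gives $e(y)\le2/(1+\delta(|y|))$.

Before time $t$, a walk from $x$ can reach only a fixed interval $J$ of at most $2t$ levels. We claim that
$$\sum_{r\in J}\frac1{1+\delta(r)}\lesssim\log t .$$
At most two of the intervals $[a_j,a_{j+1})$ meet $J$ without lying inside it, and each contributes $O(\log t)$. Those inside $J$ have $b_j\le2t$ and contribute $O(\log b_j)=O(2^{\beta j})$ each. This geometric sum is also $O(\log t)$, which proves the claim.

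By (10), $L_t(e)\lesssim\sqrt t\log t$. So the series in Corollary 4 converges whenever (8) does.

*Step 3: the case $\beta\ge\frac12$.* We first show that $e(y)\gtrsim1/r$ when $|y|=r\ge1$. With probability at least $\frac49$, the first step takes the two walks from $y$ to levels $U=r-1$ and $W=r+1$. Restart the clock, and stop at the first time $\tau$ that $U=0$ or $U=W$.

Away from the root, $\rho(|X|)$ is a martingale. Its step from level $i$ has variance $1/(N(i)N(i+1))$, which is nonincreasing in $i$. Hence, up to time $\tau$, the process $\Delta=\rho(W)-\rho(U)$ is a martingale and $Q=\rho(W)^2-\rho(U)^2$ is a supermartingale. Moreover $\Delta^2\le Q$, so $\Delta$ is bounded in $L^2$. Optional stopping and Cauchy–Schwarz give
$$\Delta_0^2=(\mathbb E\Delta_\tau)^2\le Q_0\,\mathbb P(\Delta_\tau>0).$$
If $\Delta_\tau>0$, then one walk has reached $o$ with no further collision. Therefore
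$$e(y)\ge\frac49\cdot\frac{\Delta_0^2}{Q_0}=\frac49\cdot\frac{\rho(r+1)-\rho(r-1)}{\rho(r+1)+\rho(r-1)}\gtrsim\frac1r .$$

Now apply Hardy's inequality to $c_t=q_t(o,y)\le p_t(o,y)$, and then use (11):
$$S\ge\frac14\sum_{t\ge1}\frac1{t^2}\sum_ye(y)\,\Gamma_t(o,y)^2\gtrsim\sum_{t\ge2}\frac1{t\,N(t)^2}\sum_{1\le r\le\sqrt t/2}\frac{N(r)}r .$$
For large $t$, the terms with $r\ge t^{1/4}$ make the inner sum $\gtrsim N(t)\log t$. So $S=\infty$ whenever (8) diverges, and Theorem 2 gives the infinite collision property.

*Step 4: the pair chain.* For fixed $x$ we have $p_{2t}(x,x)\asymp p_{2t}(o,o)$, with constants depending on $x$, by connectedness and monotonicity in $t$. So $(X,Y)$ is recurrent exactly when $\sum_tq_t(o,o)^2=\infty$.

Bound this sum from above by Lemma 3 with $w=\mathbf 1_{\{o\}}$ and (10). Bound it from below by Hardy's inequality and (11). It therefore diverges if and only if $\sum_t1/(tN(t)^2)$ does, that is, if and only if $\beta\ge2$. ∎
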